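# Finite-State Coding at Nearly the Entropy: The Optimal Tradeoff Between States and Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lossless encoding of a known memoryless source by a deterministic machine with $k$ states is studied. Performance is measured by the redundancy, the excess of the coding rate over the entropy. To the best of our knowledge, the best bound proved so far is $O(1/k)$, while experiments with asymmetric numeral systems have suggested $k^{-2}$. A new encoder, named the Fractional Length machine, is shown to attain redundancy $O(k^{-2}\log^4k)$ for every source. Two lower bounds are then derived for arbitrary lossless encoders by examining closed paths of the machine. The first shows that the exponent $2$ is the best that holds uniformly over sources. The second applies to a fixed source, and is matched by an enhanced version of the machine. As a result, for almost every source on $m$ letters the optimal redundancy is $k^{-2-2/(m+1)+o(1)}$. For binary sources this is $k^{-8/3+o(1)}$.

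## I. Introduction

Consider a memoryless source with a known distribution $p=(p_1,\ldots,p_m)$, where $m\ge2$ and all $p_x>0$. The ideal code length of the letter $x$ is $\ell_x=\log(1/p_x)$ bits, and its mean is the entropy $H(p)$. An encoder can only emit whole bits. A Huffman code rounds each length separately, and in general stays a fixed distance above the entropy. An encoder with memory can carry fractions of a bit from one letter to the next. How small can the redundancy be if it has only $k$ states? We denote this optimum by $R_k(p)$.

The model of a finite-state lossless encoder is that of Ziv and Lempel [1]. It includes the table-driven entropy coders used in practice, where $k$ governs the size of the table. An arithmetic coder whose registers take $L$ values loses $O(L^{-2})$ to rounding. However, it has two registers, and hence about $L^2$ states. Duda's asymmetric numeral systems (ANS) [2] use a single register, and he reported, from experiments and heuristics, a redundancy that decays like $k^{-2}$. The bounds proved for ANS and its generalizations are of order $1/k$; see Yokoo and Dubé [3], Kosolobov [4], and Yamamoto and Iwata [5]. Kosolobov also ruled out a bound $O(m/k^2)$ when the alphabet grows with $k$. On the converse side, generalized Kraft inequalities [1], [6] show that the redundancy is nonnegative. We know of no lower bound on its rate of decay that covers all $k$-state encoders. The tradeoff between redundancy and *delay* has been studied in [7]–[9].

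This paper determines the exponent of the tradeoff between redundancy and states. For $0<\kappa\le 1/(4m)$ and $k\ge 2$ we prove

$$
\frac{c}{k^2}\ \le\ \sup_{p:\ \min_x p_x\ge\kappa}R_k(p)\ \le\ \frac{C\log^4k}{k^2}, \tag{1}
$$

where $c,C>0$ depend only on $\kappa$. For Lebesgue-almost every $p$ we prove

$$
\lim_{k\to\infty}\frac{\log(1/R_k(p))}{\log k}=2+\frac{2}{m+1}. \tag{2}
$$

The approach has parallels in the work of Dar and Feder [10] on finite-memory prediction, whose terminology we use. They charge the loss of a machine to its closed paths, or *circles*, an idea they trace to Rajwan's thesis. They also split the loss of a good machine into a quantization loss and a spacing loss. We show that every lossless encoder is a finite-state predictor whose probabilities multiply to a power of two around each circle. This integrality constraint yields the lower bound in (2), and balancing two analogous losses yields the upper bound.

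Our construction borrows from three older sources. Code lengths that are multiples of $1/q$, used with a table of powers $2^{i/q}$, appear in Rissanen's last-in-first-out arithmetic code [11]. Cutting a range into blocks according to its binary expansion is a device of Elias [12]. Using Diophantine approximation to bring a Kraft sum close to one goes back to Khodak [7], and was developed for almost all sources in [8]. The new step in the construction is that Rissanen's accumulator can be replaced by the index of a block, which takes only logarithmically many values.

Section II gives the definitions and the reduction to circles. Section III presents the Fractional Length machine and proves the upper bound in (1). Section IV contains the lower bounds. Section V enhances the machine and completes the proof of (2). Section VI summarizes and lists what remains open. Three technical proofs are deferred to the appendices.

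## II. Preliminaries

Logarithms are to base 2. We write $\ell=(\ell_1,\ldots,\ell_m)$, and use $u\cdot v$ for the inner product and $\|\cdot\|$ for the Euclidean norm. The *count vector* $N\in\mathbb Z^m$ of a string lists how often each letter occurs in it. The ideal length of the string is then $N\cdot\ell$.

**Definition 1.** An *encoder* consists of a finite set of states, an initial state, a next-state function $\varphi(s,x)$, and an output function $f(s,x)$. The values of $f$ are binary strings, possibly empty.

- The encoder is *lossless* if, for every starting state and every $n$, the concatenated output and the final state determine the $n$ input letters.
- It is *backward decodable* if, among the transitions entering any one state, no output is equal to, or a suffix of, the output of another.

A backward decodable encoder is lossless. Indeed, the final state and the end of the output identify the last transition, and one continues backwards. This is how ANS is decoded. Our constructions are backward decodable, while our lower bounds hold for all lossless encoders.

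**Definition 2.** The *rate* of an encoder is the limit, as $n\to\infty$, of the expected output length on $n$ source letters divided by $n$. Its *redundancy* is the rate minus $H(p)$. The infimum of the redundancy over lossless encoders with at most $k$ states is $R_k(p)$.

**Definition 3.** A *circle* is a nonempty path of transitions that ends in the state where it began.

Two functions are used throughout:

$$
\psi(y)=2^{-y}-1+y\ln2,\qquad \chi(y)=\min\{y^2,|y|\}.
$$

The function $\psi$ is convex, $\psi(0)=0$, and $\psi(y)/y^2$ is decreasing. Since $\psi(1)>1/6$ and $\psi(-1)<1/3$, it follows that

$$
\psi(y)\ge\tfrac16\chi(y)\ \text{ for all }y,\qquad \psi(y)\le\tfrac13y^2\ \text{ for }|y|\le1. \tag{3}
$$

The following theorem underlies both lower bounds. Its first step is the spectral form of Kraft's inequality (see [6]), whose short proof we include.

**Theorem 1.** *Let a lossless encoder have redundancy $R$. There are a closed, strongly connected set $S$ of its states, with stationary distribution $\pi$, and a function $h:S\to\mathbb R$, such that the losses*

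$$
\delta(s,x)=|f(s,x)|-\ell_x+h(s)-h(\varphi(s,x)) \tag{4}
$$

*have the following properties.*

*(a) $\sum_xp_x2^{-\delta(s,x)}\le1$ for every $s\in S$.*

*(b) Start the machine from $\pi$, and let $Y_t$ be the total loss on $t$ source letters. Then $\mathbb EY_t\le tR$ and $\mathbb E\chi(Y_t)\le6tR$.*

*(c) The total loss around a circle with count vector $N$ is an integer minus $N\cdot\ell$.*

*Proof.* The states form a finite Markov chain. The rate is therefore a convex combination of the stationary rates of its closed communicating classes. Let $S$ be a class whose rate is at most $H(p)+R$. For $s,s'\in S$ put

$$
M(s,s')=\sum_{x:\ \varphi(s,x)=s'}2^{-|f(s,x)|}.
$$

The inputs of length $n$ that lead from $s$ to $s'$ have distinct outputs. These have length at most $nL$, where $L=\max|f(s,x)|$. Outputs of any one length contribute at most 1 to $M^n(s,s')$, so $M^n(s,s')\le nL+1$. Hence the spectral radius of $M$ is at most 1.

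By the Perron–Frobenius theorem there is a positive vector $v$ with $Mv\le v$. Take $h=\log v$. Then

$$
p_x2^{-\delta(s,x)}=2^{-|f(s,x)|}\,\frac{v(\varphi(s,x))}{v(s)},
$$

and (a) follows.

Under $\pi$ the two $h$ terms in (4) have equal means, so $\mathbb EY_t\le tR$. Applying (a) at each step gives $\mathbb E2^{-Y_t}\le1$. Thus $\mathbb E\psi(Y_t)\le tR\ln2$, and (b) follows from (3).

Around a circle the $h$ terms cancel and the output length is an integer. This is (c). ∎

Note that, by (a), the numbers $p_x2^{-\delta(s,x)}$ are the probability assignments of a finite-state predictor, and $\delta$ is its excess log-loss. An unconstrained predictor would simply assign $p$ itself. Property (c) is what prevents an encoder from doing so.

## III. The Fractional Length Machine

We first show that code lengths in $\frac1q\mathbb Z$ can be realized with little more than $q$ states. We then choose the lengths.

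### A. Realizing fractional lengths

Let $W$ be a finite input alphabet, let $q\ge1$ be an integer, and let $0<\varepsilon<1$. Suppose that integers $A(w)$ satisfy

$$
\sum_{w\in W}2^{-A(w)/q}\le1-\varepsilon. \tag{5}
$$

Put $b=\lceil\log(1/\varepsilon)\rceil$, and $T_i=\lfloor2^{b+i/q}\rfloor$ for $0\le i<q$. Cut the interval $[0,T_i)$ into *blocks* of decreasing size, with one block of size $2^j$ for each digit 1 in the binary expansion of $T_i$.

**Definition 4.** The *Fractional Length* (FL) machine is constructed as follows.

- Its states are the pairs $(i,j)$ such that $[0,T_i)$ has a block of size $2^j$. We call $i$ the *position*. The initial state is $(0,b)$.
- For a state $(i,j)$ and an input $w$, write $i+A(w)=i'+eq$ with integers $e$ and $0\le i'<q$. The triple $(i,j,w)$ is an *item* of size $2^{j-e}$ at position $i'$.
- The items at position $i'$ are laid side by side, starting from 0, in order of nonincreasing size.
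- If the item $(i,j,w)$ lies in the block of size $2^{j'}$ of $[0,T_{i'})$, the next state is $(i',j')$. The output is the binary address of the item within that block, written in reverse. It has $j'-j+e$ bits.

**Theorem 2.** *The FL machine is well defined, is backward decodable, and has at most $q(b+1)$ states. On every input $w_1,\ldots,w_n$, its output length differs from $\frac1q\sum_tA(w_t)$ by at most $b+1$.*

*Proof.* Fix $i'$. For each $w$, exactly one position $i$ leads to $i'$. The items arising from this $w$ have total size

$$
T_i2^{-e}\le2^{b+i'/q}\,2^{-A(w)/q}.
$$

By (5), all items at position $i'$ together have size at most $(1-\varepsilon)2^{b+i'/q}$. This is at most $T_{i'}$, because $\varepsilon2^b\ge1$. So the items fit in $[0,T_{i'})$.

The sizes are nonincreasing powers of two, so each item starts at a multiple of its own size. It is therefore a dyadic interval. The blocks are dyadic intervals too, and the dyadic parent of any block extends beyond $T_{i'}$. Hence every item lies inside a single block.

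Items in the same block are disjoint, so their addresses are prefix-free. The reversed addresses are suffix-free, as required.

Since $T_i<2^{b+1}$, we have $0\le j\le b$, which gives the number of states. Finally, each output length equals

$$
\frac{A(w)}q+\Big(j'-\frac{i'}q\Big)-\Big(j-\frac iq\Big),
$$

and the last two terms telescope. ∎

Note that the slack $\varepsilon$ costs only a factor $b+1$ in the number of states. It can therefore be taken polynomially small in $q$.

### B. Choosing the lengths

Choose integers $a_x$ close to $q\ell_x$, and let

$$
u=a-q\ell
$$

be the vector of rounding errors. Using the lengths $a_x/q$ directly is not enough. Their Kraft sum may differ from 1 by an amount of order $1/q$, and any deficit is paid in full. We repair the sum by adjusting the lengths of a few words of geometrically decreasing probability.

Parse the input into the words

$$
W=\{1^cx:\ 0\le c<r,\ x\ne1\}\cup\{1^r\},
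$$

where $r$ is the least positive integer with $p_1^{r-1}\le q^{-3}$. For a word $w$, let $p(w)$ be its probability. Let $\ell(w)$, $a(w)$ and $u(w)$ be the sums of the corresponding quantities over its letters.

**Lemma 1.** *Let $\min_xp_x\ge\kappa$, $q\ge q_0(\kappa)$ and $\|u\|_\infty\le1$. There are integers $A(w)$, $w\in W$, that satisfy (5) with $\varepsilon=q^{-3}$, and for which*

$$
0\le\sum_wp(w)\Big(\frac{A(w)}q-\ell(w)\Big)\le C\Big(\frac{\|u\|_\infty^2}{q^2}+\frac{|p\cdot u|}{q^2}+\frac1{q^3}\Big). \tag{6}
$$

*The constant $C$ depends only on $\kappa$.*

*Proof.* See Appendix A. ∎

In the language of [10], the first term in (6) is a *quantization loss*, caused by rounding the ideal lengths. The second is a *spacing loss*. A fraction of about $|p\cdot u|$ of the words must be moved by whole spacings $1/q$, and each move costs about $q^{-2}$.

**Theorem 3.** *Under the assumptions of Lemma 1, there is a backward decodable encoder with at most $Cq\log^2q$ states whose redundancy is at most the right-hand side of (6).*

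*Proof.* Run the FL machine on the parsed words, with the lengths of Lemma 1. Add to the state a counter $c\in\{0,\ldots,r-1\}$ that holds the length of the unfinished word. A letter that does not finish a word increments $c$ and produces no output.

A state with $c>0$ has a single incoming transition. The transitions entering a state with $c=0$ correspond one-to-one to those of the FL machine. So the encoder is backward decodable. It has at most $q(b+1)r$ states, and both $b$ and $r$ are $O(\log q)$.

The words are independent and identically distributed. By Theorem 2 and the law of large numbers, the rate is $\mathbb EA(w)/(q\,\mathbb E|w|)$. Also $H(p)=\mathbb E\ell(w)/\mathbb E|w|$. The redundancy is thus the sum in (6) divided by $\mathbb E|w|\ge1$. ∎

**Theorem 4.** *If $\min_xp_x\ge\kappa$, then $R_k(p)\le C(\kappa)\,k^{-2}\log^4k$ for all $k\ge2$.*

*Proof.* Apply Theorem 3 with $a_x=\lceil q\ell_x\rceil$ and $q$ a small constant multiple of $k/\log^2k$. Bounded values of $k$ are covered by the Huffman code, after enlarging $C$. ∎

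## IV. Lower Bounds on the Redundancy of Any $k$-State Encoder

Can Theorem 4 be improved by a different design? We first show that its exponent cannot be improved uniformly in the source. We then turn to a fixed source.

### A. Sources close to a dyadic source

**Theorem 5.** *Let $\ell^0\in\mathbb Z^m$ satisfy $\sum_x2^{-\ell^0_x}=1$, and put $\gamma_x=\ell_x-\ell_x^0$. If $\max_x|\gamma_x|\le1/(64k)$, then*

$$
R_k(p)\ge\frac1{49}\sum_xp_x\gamma_x^2.
$$

*Proof.* See Appendix B. ∎

Note that this proves the lower bound in (1). Choose $\ell^0$ with entries $\lfloor\log m\rfloor$ or $\lceil\log m\rceil$. Move $p$ away from the corresponding dyadic source until $\max_x|\gamma_x|=1/(64k)$. Then $\min_xp_x\ge1/(4m)\ge\kappa$, and $R_k(p)\ge\kappa/(49\cdot64^2k^2)$.

### B. A fixed source

Typical strings of length about $n$ have about $n^{(m+1)/2}$ different count vectors. When this number exceeds $k$, two strings with different count vectors must lead to the same state. The next quantity measures how cheaply this can happen.

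**Definition 5.** For $D\in\mathbb Z^m$ let $t(D)=\sum_xD_x$. The *tube* of length $n$ is

$$
\mathcal T_n(p)=\big\{D\in\mathbb Z^m\setminus\{0\}:\ |t(D)|\le n,\ \ \|D-t(D)p\|\le6\sqrt n\big\}.
$$

Its *gap* is

$$
\Delta_n(p)=\min_{D\in\mathcal T_n(p)}\operatorname{dist}(D\cdot\ell,\mathbb Z).
$$

**Theorem 6.** *For every source there is a constant $c(p)>0$ such that, whenever $k<c(p)\,n^{(m+1)/2}$,*

$$
R_k(p)\ge\frac{\Delta_n(p)^2}{192\,n}.
$$

*Proof.* Suppose that a lossless encoder with at most $k$ states has redundancy $R<\Delta_n^2/(192n)$. Choose $\theta$ with $0<\theta<\Delta_n/2$ and $\theta^2\ge48nR$. Note that $\theta<1$.

Start the machine from the distribution $\pi$ of Theorem 1. Independently choose $t$ uniformly from $\{n+1,\ldots,2n\}$, and feed the machine $t$ source letters. Let $N$ be their count vector. Call the resulting path *good* if

$$
|Y_t|\le\theta\qquad\text{and}\qquad\|N-tp\|\le3\sqrt n.
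$$

By Theorem 1(b), the first condition fails with probability at most $12nR/\theta^2\le1/4$. Since $\mathbb E\|N-tp\|^2\le2n$, the second fails with probability at most $2/9$. So there is a starting state $s_0$ from which the path is good with probability at least $1/2$.

For fixed $t$, each value of $N$ has probability at most $C(p)\,t^{-(m-1)/2}$. To see this, write the multinomial probability as a product of $m$ Poisson probabilities with means $tp_x$, divided by the probability that a Poisson variable of mean $t$ equals $t$. Each factor is $O(t^{-1/2})$, and the divisor is at least $1/(e\sqrt t)$.

The vector $N$ determines $t$, so after randomizing $t$ each value of $N$ has probability at most $C(p)\,n^{-(m+1)/2}$. The good paths from $s_0$ therefore have at least $c(p)\,n^{(m+1)/2}$ distinct count vectors, where $c(p)=1/(2C(p))$.

This is more than $k$. Hence two good paths with count vectors $N\ne N'$ end in the same state. Extend both by the same return path to $s_0$. We obtain two circles whose losses differ by at most $2\theta$, and whose count vectors differ by $D=N-N'$. By Theorem 1(c),

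$$
\operatorname{dist}(D\cdot\ell,\mathbb Z)\le2\theta<\Delta_n.
$$

But $|t(D)|<n$ and $\|D-t(D)p\|\le6\sqrt n$, so $D\in\mathcal T_n(p)$. This contradicts the definition of $\Delta_n$. ∎

The tube contains on the order of $n^{(m+1)/2}$ points. For almost every source, its gap is essentially as large as this number allows.

**Lemma 2.** *For almost every $p$ and every $\eta>0$,*

$$
\Delta_n(p)\ge n^{-(m+1)/2-\eta}\qquad\text{for all sufficiently large }n.
$$

*Proof.* See Appendix C. ∎

Let $n$ be the least integer permitted in Theorem 6, so that $n$ is of order $k^{2/(m+1)}$. Lemma 2 then gives, for almost every source,

$$
R_k(p)\ge k^{-2-2/(m+1)-o(1)}. \tag{7}
$$

## V. The Enhanced Fractional Length Machine

In Theorem 4 the denominator $q$ was arbitrary. We now choose it so that the quantization loss and the spacing loss are both small. The same gap that forces the lower bound guarantees that such a choice exists.

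### A. Choosing the denominator

We use a transference theorem of Banaszczyk [13]. If a full-rank lattice in a Euclidean space of dimension $d$ has no nonzero vector of norm less than 1, then every point of the space is within distance $d/2$ of the dual lattice.

**Lemma 3.** *Let $\mu=(m+1)/2$. Suppose that $\Delta_n(p)>0$ and $Q\ge1/\Delta_n(p)$. Then there are an integer $q\in[\mu Q,3\mu Q]$ and a vector $a\in\mathbb Z^m$ such that $u=a-q\ell$ satisfies*

$$
|p\cdot u|\le\frac\mu n,\qquad\|u\|_\infty\le\frac{3\mu}{\sqrt n}.
$$

*Proof.* Let $V=\{y\in\mathbb R^m:\sum_xy_x=0\}$, and let $P$ be the orthogonal projection onto $V$. In the $(m+1)$-dimensional space $\mathbb R\times\mathbb R\times V$, consider the lattice $\Lambda$ of points

$$
\Big(Q(D\cdot\ell-z),\ \ \frac{t(D)}n,\ \ \frac{D-t(D)p}{\sqrt n}\Big),\qquad(z,D)\in\mathbb Z\times\mathbb Z^m.
$$

Suppose that such a point has norm less than 1. If $D\ne0$, then $D\in\mathcal T_n(p)$ and $|D\cdot\ell-z|<1/Q\le\Delta_n$, which is impossible. So $D=0$, and then $z=0$ because $Q\ge1$. Thus $\Lambda$ has no nonzero vector of norm less than 1.

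Now consider the points

$$
\Big(\frac qQ,\ \ n\,p\cdot u,\ \ \sqrt n\,Pu\Big),\qquad u=a-q\ell,\quad(q,a)\in\mathbb Z\times\mathbb Z^m.
$$

The inner product of such a point with the point of $\Lambda$ above is

$$
q(D\cdot\ell-z)+t(D)\,p\cdot u+(D-t(D)p)\cdot u=D\cdot a-qz.
$$

Hence these points form the dual lattice. One of them lies within distance $\mu$ of $(2\mu,0,0)$. For this point, $\mu Q\le q\le3\mu Q$, $|p\cdot u|\le\mu/n$ and $\|Pu\|\le\mu/\sqrt n$.

Finally, $u=Pu+\beta(1,\ldots,1)$, where $\beta=p\cdot u-p\cdot Pu$. So $|\beta|\le2\mu/\sqrt n$, and the bound on $\|u\|_\infty$ follows. ∎

The *Enhanced FL machine* is the encoder of Theorem 3, built with this $q$ and $a$.

### B. Performance

**Theorem 7.** *For almost every memoryless source on $m\ge2$ letters,*

$$
R_k(p)=k^{-2-2/(m+1)+o(1)}.
$$

*The exponent is attained by backward decodable encoders.*

*Proof.* The lower bound is (7). For the upper bound, let $p$ satisfy Lemma 2, fix $\eta>0$, and put $Q=n^{(m+1)/2+\eta}$. For large $n$, Lemma 3 applies and gives $\|u\|_\infty\le1$ and $q\ge Q\ge n$. By Theorem 3, the Enhanced FL machine has $O(Q\log^2Q)$ states. Its redundancy is

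$$
O\Big(\frac1{nq^2}+\frac1{q^3}\Big)=O\Big(\frac1{nQ^2}\Big)=O\Big(Q^{-2-\frac{2}{m+1+2\eta}}\Big).
$$

Given a large $k$, we can choose $n$ so that the machine has at most $k$ states and $Q$ is of order $k/\log^2k$. Letting $\eta\to0$ completes the proof. ∎

Note that the two bounds describe the same event. About once in every $n\approx k^{2/(m+1)}$ letters, the machine must merge histories whose ideal lengths differ by about $1/k$ modulo one. Each merge costs about $k^{-2}$ bits.

## VI. Summary and Conclusions

We determined the exponent with which the redundancy of a lossless encoder can decay in the number of its states. Uniformly over sources whose probabilities are bounded away from zero, the exponent is $2$. For almost every fixed source on $m$ letters, it is $2+2/(m+1)$. The proved rate thus improves from $k^{-1}$ to the optimal power of $k$. For typical sources this is faster than the $k^{-2}$ law suggested by experiments with ANS.

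Several questions remain. The bounds in (1) differ by a factor $\log^4k$, and we have not identified the $o(1)$ term in Theorem 7. Theorems 3 and 6 apply to every source, but Lemma 2 does not give the exponent of a specified one, such as $(1/3,2/3)$. Our lower bounds cover all ANS tables, but our encoders are not the standard ANS tables, and we make no claim that those attain the upper bounds. Finally, our encoders are decoded backwards. It would be interesting to know whether the same exponents can be reached with forward decoding and bounded delay.

## Appendix A. Proof of Lemma 1

All constants in this appendix depend only on $\kappa$. Put $\varepsilon=q^{-3}$. We look for lengths of the form $A(w)=a(w)+\xi(w)$ with integers $\xi(w)$. Write

$$
y(w)=\frac{A(w)}q-\ell(w)=\frac{u(w)+\xi(w)}q.
$$

The Kraft sum is

$$
Z=\sum_wp(w)2^{-y(w)}=1-\ln2\sum_wp(w)y(w)+\sum_wp(w)\psi(y(w)). \tag{8}
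$$

The length $|w|$ is dominated by a geometric variable, so $\mathbb E|w|^2\le C$. Also $|u(w)|\le|w|\,\|u\|_\infty\le r$, and $r=O(\log q)$. Wald's identity gives $\mathbb Eu(w)=(p\cdot u)\,\mathbb E|w|$.

Let $Z_0$ be the Kraft sum when $\xi=0$, and take $\tau=1-2\varepsilon$ as a target. For large $q$, (3) and (8) give

$$
G:=q\,|Z_0-\tau|\le C\Big(|p\cdot u|+\frac{\|u\|_\infty^2}q+\frac1{q^2}\Big). \tag{9}
$$

In particular, $G$ is bounded by a constant.

We adjust only the words $w_c=1^c2$, in the order $c=0,1,\ldots,r-1$. Their probabilities are $p(w_c)=p_1^cp_2$. At stage $c$, change $\xi(w_c)$ one unit at a time, in the direction that moves $Z$ toward $\tau$. Stop when $Z=\tau$, or just before a change that would carry $Z$ past $\tau$.

If $|y(w_c)|\le1$ before a change, then the change moves $Z$ by an amount between

$$
\frac{p(w_c)}{4q}\qquad\text{and}\qquad\frac{2p(w_c)}q. \tag{10}
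$$

Let $B$ be an integer constant that is at least $\max\{4G/p_2,\ 8/p_1\}$, and take $q$ so large that $r+B+1\le q$. Then (10) holds for the first $B+1$ attempted changes of every stage.

We claim that stage $c$ makes at most $B$ changes and ends with $|Z-\tau|\le2p(w_c)/q$. Stage 0 begins at distance $G/q$ from the target, so by (10) it makes at most $4G/p_2$ changes. By induction, stage $c\ge1$ begins at distance at most $2p(w_{c-1})/q$, so it makes at most $8/p_1$ changes. In both cases the final distance is at most the size of one further change. This proves the claim. It also shows that $|y(w)|\le1$ throughout.

At the end, $|Z-\tau|\le2p_1^{r-1}/q\le\varepsilon$. Thus $1-3\varepsilon\le Z\le1-\varepsilon$, and (5) holds.

All changes move $Z$ in the same direction. By (10), $\sum_wp(w)|\xi(w)|\le4G$, and hence

$$
\sum_wp(w)\xi(w)^2\le4BG.
$$

From (8), $\sum_wp(w)y(w)\ge0$. From (8) and (3),

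$$
\ln2\sum_wp(w)y(w)\le3\varepsilon+\frac{\mathbb Eu(w)^2+\mathbb E\xi(w)^2}{q^2}\le\frac3{q^3}+\frac{C\|u\|_\infty^2+4BG}{q^2}.
$$

Substituting (9) gives (6). ∎

## Appendix B. Proof of Theorem 5

Put $g=\max_x|\gamma_x|$, $\Gamma=\sum_xp_x\gamma_x^2$ and $\bar\gamma=\sum_xp_x\gamma_x$. We may assume $g>0$. Since $\sum_xp_x2^{\gamma_x}=1$,

$$
\bar\gamma\ln2=-\sum_xp_x\psi(-\gamma_x).
$$

By (3), $|\bar\gamma|\le\Gamma$.

Take a lossless encoder with at most $k$ states and redundancy $R$, and apply Theorem 1. Let $U$ be the set of reals within $2g$ of $h(s)+\mathbb Z$ for some $s\in S$. Its measure per period is $\omega\le4kg\le1/16$.

Let $\Psi$ be a 1-periodic function with Lipschitz derivative such that

$$
\Psi''=\mathbf 1_U-\omega\quad\text{almost everywhere}.
$$

It exists because the right-hand side has mean zero. The derivative $\Psi'$ vanishes somewhere, and its total increase over a period is at most $\omega$. So $|\Psi'|\le\omega$.

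Consider the transition from $s$ on the letter $x$, and write $\delta=\delta(s,x)$ and $z=\gamma_x+\delta$. By (4), $h(\varphi(s,x))\equiv h(s)-z\pmod1$. Define the Taylor remainder

$$
J=\Psi(h(s)-z)-\Psi(h(s))+z\,\Psi'(h(s)).
$$

If $|\delta|\le g$, then $|z|\le2g$, and the segment from $h(s)$ to $h(s)-z$ lies in $U$. Therefore

$$
J=\frac{(1-\omega)z^2}2\ge\frac{z^2}4\ge\frac{\gamma_x^2}8-\frac{\delta^2}4.
$$

If $|\delta|>g$, then $|z|\le2|\delta|$. We have both $J\ge-\omega z^2/2$ and $J\ge-2\omega|z|$, so $J\ge-\chi(\delta)/4$. In this case also $\gamma_x^2\le\chi(\delta)$.

In both cases $J\ge\gamma_x^2/8-\chi(\delta)/2$. Average over $s\sim\pi$ and $x\sim p$. Theorem 1(b) with $t=1$ gives

$$
\mathbb EJ\ge\frac\Gamma8-3R. \tag{11}
$$

On the other hand, the two $\Psi$ terms in $J$ have equal means, by stationarity. Let $\bar\delta(s)=\sum_xp_x\delta(s,x)$. By Theorem 1(a) and Jensen's inequality, $\bar\delta(s)\ge0$. By Theorem 1(b), $\mathbb E\bar\delta(s)\le R$. Hence

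$$
\mathbb EJ=\mathbb E\big[\Psi'(h(s))\,(\bar\gamma+\bar\delta(s))\big]\le\frac{\Gamma+R}{16}. \tag{12}
$$

Combining (11) and (12) gives $\Gamma\le49R$. ∎

## Appendix C. Proof of Lemma 2

We use the following special case of a theorem of Bernik, Kleinbock and Margulis [14, Theorem 1.4].

> Let $F$ be a smooth map from an open subset of $\mathbb R^d$ to $\mathbb R^m$. Suppose that its partial derivatives of orders one and two at $p_0$ span $\mathbb R^m$. Then there are a ball $\mathcal B$ centered at $p_0$ and constants $E,\alpha>0$ with the following property. Let $0<\theta\le1$, $L>0$ and $T\ge1$ satisfy $\theta LT^{m-1}\le1$. The set of $p\in\mathcal B$ for which some $D\in\mathbb Z^m\setminus\{0\}$ satisfies
> $$\operatorname{dist}(D\cdot F(p),\mathbb Z)<\theta,\qquad\|\nabla(D\cdot F)(p)\|<L,\qquad\|D\|_\infty<T$$
> has measure at most $E\max\{\theta,\ \theta LT^{m-1}\}^\alpha$.

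We apply it to $F(p)=\ell(p)$ on the open simplex, with $d=m-1$. The first derivatives span the hyperplane $\{y:p\cdot y=0\}$. A second derivative along a nonzero direction has nonnegative entries, not all zero, and so lies outside that hyperplane. The hypothesis therefore holds at every point.

Countably many of the resulting balls cover the simplex. Shrinking them if necessary, it suffices to treat one ball $\mathcal B$ on which $\min_xp_x\ge2\kappa$ for some $\kappa>0$. Constants below may depend on $\mathcal B$ and $m$.

Fix $\eta>0$ and put $\theta=n^{-(m+1)/2-\eta}$. We show that, for some $\alpha'>0$,

$$
\operatorname{meas}\{p\in\mathcal B:\ \Delta_n(p)<\theta\}=O(n^{-\alpha'}). \tag{13}
$$

This suffices. The bound is summable over $n=1,2,4,\ldots$, so the Borel–Cantelli lemma applies along that sequence. Since $\Delta_n$ is nonincreasing in $n$, the conclusion extends to all large $n$ with $2\eta$ in place of $\eta$. Finally, let $\eta$ run through a sequence tending to zero.

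*The case $m=2$.* For $D\in\mathcal T_n(p)$ we have $\|D\|_\infty=O(n)$ and

$$
\Big|\frac{d}{dp_1}(D\cdot\ell)\Big|=\frac{|D_1-t(D)p_1|}{p_1p_2\ln2}=O(\sqrt n).
$$

Apply the cited theorem with $L=O(\sqrt n)$ and $T=O(n)$. Then $\theta LT=O(n^{-\eta})$, and (13) follows.

*The case $m\ge3$, short vectors.* Consider the vectors $D\in\mathcal T_n(p)$ with $|t(D)|\le6\sqrt n/\kappa$. Both $\|D\|_\infty$ and $\|\nabla(D\cdot\ell)\|$ are $O(\sqrt n)$. The cited theorem applies with $\theta LT^{m-1}=O(n^{-1/2-\eta})$, so these vectors contribute a set of the size required in (13).

*The case $m\ge3$, long vectors.* Replacing $D$ by $-D$ if necessary, assume that $6\sqrt n/\kappa<t\le n$, where $t=t(D)$. Put

$$
p^*=D/t,\qquad\rho_0=6\sqrt n/t<\kappa.
$$

If $D\in\mathcal T_n(p)$ for some $p\in\mathcal B$, then $\|p-p^*\|\le\rho_0$. So all entries of $p^*$ are at least $\kappa$. In particular $D$ has positive entries, and there are at most $t^{m-1}$ such vectors for each $t$.

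Fix one of them and use polar coordinates $p=p^*+\rho e$, where $\|e\|=1$ and $\sum_xe_x=0$. Restrict each ray to the segment on which $\rho\le\rho_0$ and all entries of $p$ are at least $\kappa$. These segments cover all the relevant $p$. Along a segment, let

$$
\Phi(\rho)=D\cdot\ell(p^*+\rho e).
$$

Then $\Phi'(0)=0$ and

$$
\Phi''(\rho)=\frac t{\ln2}\sum_x\frac{p_x^*e_x^2}{p_x^2}\in\Big[\kappa t,\ \frac{2t}{\kappa^2}\Big].
$$

Thus $\Phi'(\rho)\ge\kappa t\rho$, and the values of $\Phi$ fill an interval of length at most $t\rho_0^2/\kappa^2$.

Let $I$ be the part of the segment on which $\operatorname{dist}(\Phi(\rho),\mathbb Z)<\theta$. Since $m\ge3$,

$$
\int_I\rho^{m-2}\,d\rho\ \le\ \frac{\rho_0^{m-3}}{\kappa t}\int_I\Phi'(\rho)\,d\rho\ \le\ \frac{\rho_0^{m-3}}{\kappa t}\cdot2\theta\Big(\frac{t\rho_0^2}{\kappa^2}+2\Big)=O(\theta\rho_0^{m-1}).
$$

The last step uses $t\rho_0^2=36n/t\ge1$. Integrating over $e$ and summing over $D$, the long vectors contribute a set of measure at most

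$$
\sum_{t\le n}t^{m-1}\cdot O\Big(\theta\,\Big(\frac{\sqrt n}t\Big)^{m-1}\Big)=O\big(\theta\,n^{(m+1)/2}\big)=O(n^{-\eta}).
$$

This proves (13). ∎
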